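\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathsf{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\hL}{\widehat{\mathscr{L}}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\Lb}{\Lambda^{\bullet}}
\DeclareMathOperator{\rk}{rk}

\title{Finiteness of Quantum $K$-Theory Beyond Homogeneous Spaces}
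\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The structure constants of the small quantum $K$-ring of a smooth projective variety are power series in the Novikov variables. The ring is called finite if they are polynomials. Kato and Anderson--Chen--Tseng proved that flag varieties have this property. We decide it for several classes of varieties that are not homogeneous.

We prove that a smooth projective toric variety, or a smooth Schubert variety in $G/B$, has finite equivariant quantum $K$-theory only if it is homogeneous. Without equivariance, finiteness fails for the blowup of $\PP^n$ along any smooth center of codimension two. In particular, the only del Pezzo surfaces with finite quantum $K$-theory are $\PP^2$ and $\PP^1\times\PP^1$.

In the other direction, the ambient quantum $K$-ring of a complete intersection of degrees $l_1,\ldots,l_r\geq 2$ in $\PP^n$, $n\geq 4$, is finite when $\sum l_i^2\leq n$, and is not finite when $\sum l_i^2=n+1$. This gives Fano varieties that are not homogeneous and have finite quantum $K$-theory.
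\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a basic question about the quantum $K$-theory of Givental and Lee \cite{Giv,Lee}: for which varieties does the quantum product involve only finitely many curve classes?

We begin with the objects involved. Let $X$ be a smooth connected complex projective variety. Its genus zero $K$-theoretic Gromov--Witten invariants are
$$
\langle a_1,\ldots,a_k\rangle_{\beta}=\chi\Big(\Mb_{0,k}(X,\beta),\ \OO^{\vir}\otimes\prod_{i=1}^{k}\ev_i^*a_i\Big).
$$
The notation is as follows.
\begin{itemize}
\item The classes $a_i$ lie in $K(X)$, the even topological $K$-theory of $X$ with rational coefficients. If a torus $\bT$ acts on $X$, we may instead take them in $K_{\bT}(X)$.
\item $\Mb_{0,k}(X,\beta)$ is the stack of stable maps of class $\beta\in H_2(X,\mathbb{Z})$, with virtual structure sheaf $\OO^{\vir}$ and evaluation maps $\ev_i$.
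\end{itemize}
The two-point and three-point invariants define a deformation
$$
a\star b=\sum_{\beta}(a\star b)_{\beta}\,Q^{\beta}
$$
of the tensor product, see Section \ref{product}. The resulting ring is denoted $QK(X)$, or $QK_{\bT}(X)$ in the equivariant case.

\begin{Definition}
A quantum $K$-ring is finite if, for all classical classes $a$ and $b$, only finitely many of the coefficients $(a\star b)_\beta$ are nonzero.
\end{Definition}

In the quantum cohomology of a Fano variety, the analogous property follows from a dimension count. There is no such count in $K$-theory, and even for $\PP^1$ the invariants are nonzero in every degree. Finiteness was proved for Grassmannians by Buch and Mihalcea \cite{BM}, and for further homogeneous spaces of Picard rank one by Buch, Chaput, Mihalcea, and Perrin \cite{BCMP1,BCMP2}. Kato \cite{Kato} and Anderson, Chen, and Tseng \cite{ACT} then established it for all flag varieties. Iritani's appendix to \cite{ACT} relates finiteness of the $q$-shift operators to a growth condition on the fundamental solution.

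Much less is known for other varieties. Givental \cite{GivV} and Gonz\'alez--Woodward \cite{GW} describe the quantum $K$-theory of toric varieties, but in general at a deformed value of the parameters, so their results do not give the product above. For complete intersections of low degree, Givental and Tonita \cite{GT} computed the $J$-function and Huq-Kuruvilla \cite{HK} derived a ring relation. Ke, Li, and Song \cite{KLS} gave a presentation for Milnor hypersurfaces. A presentation does not by itself decide finiteness, because one must also express a classical basis in terms of the generators. To our knowledge, the question has been open even for the blowup of $\PP^2$ at a point.

Our first result is a converse to the finiteness theorem within two standard classes.

\begin{Theorem}[Theorems \ref{toric} and \ref{schubert}]\label{introA}
\leavevmode
\begin{enumerate}
\item Let $X$ be a smooth projective toric variety with dense torus $\bT$. Then $QK_{\bT}(X)$ is finite if and only if $X$ is a product of projective spaces.
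\item Let $X_w\subset G/B$ be a smooth Schubert variety and let $\bT\subset B$ be a maximal torus. Then $QK_{\bT}(X_w)$ is finite if and only if $w$ is the longest element of a standard parabolic subgroup of the Weyl group.
\end{enumerate}
\end{Theorem}

Both parts follow from one criterion, Theorem \ref{criterion}. We attach curves of arbitrary degree in a fiber of a contraction to a fixed curve leaving that fiber. A limit in the equivariant parameters shows that all of the resulting structure constants are nonzero.

That argument says nothing once the equivariant parameters are set to $1$. Our second result is non-equivariant.

\begin{Theorem}[Theorems \ref{blowup} and \ref{surfaces}]\label{introB}
If $X$ is the blowup of $\PP^n$ along a nonempty smooth subvariety of pure codimension two, then $QK(X)$ is not finite. A smooth projective rational surface has finite quantum $K$-theory if and only if it is $\PP^2$ or a Hirzebruch surface $\mathbb{F}_{2k}$.
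\end{Theorem}

Here the tool is associativity, which was used for the cohomological invariants of blowups in \cite{GoP}. It shows that the product of two particular structure constants is a monomial. If both were polynomials, both would be monomials, and a computation with double covers rules this out.

Finiteness does not characterize homogeneous spaces among all Fano varieties. Let $QK_{\amb}(X)$ denote the span of the classes restricted from projective space.

\begin{Theorem}[Theorem \ref{ci}]\label{introC}
Let $X\subset\PP^n$, $n\geq4$, be a smooth complete intersection of degrees $l_1,\ldots,l_r\geq2$. The ring $QK_{\amb}(X)$ is finite if $\sum l_i^2\leq n$, and is not finite if $\sum l_i^2=n+1$. It equals $QK(X)$ when $\dim X$ is odd.
\end{Theorem}

For example, a smooth cubic in $\PP^{10}$ has finite quantum $K$-theory, while one in $\PP^8$ does not. The new ingredient is Proposition \ref{powers}, which writes each classical power of $\OO(-1)$ in terms of its quantum powers. It is proved by rigidity: a Laurent polynomial in $q$ that is bounded at $0$ and $\infty$ is constant. Arguments of this kind are standard, see \cite{IMT,ACT} for stable maps and \cite{Ok,AO} for quasimaps.

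We do not obtain a non-equivariant classification of toric varieties in dimension at least three. We also do not treat complete intersections with $\sum l_i^2>n+1$, or the primitive classes of those of even dimension.

The paper is arranged as follows. Section \ref{prelim} collects the results that we quote. Sections \ref{torus}, \ref{blowups}, and \ref{cis} prove Theorems \ref{introA}, \ref{introB}, and \ref{introC}, and can be read independently of one another.

\section{Quantum Products, Localization, and Shift Operators}\label{prelim}

In this section we fix notation and state the known facts used later. For a vector bundle $V$ we write $\Lb V=\sum_i(-1)^i\Lambda^iV$. We extend $\Lb$ multiplicatively to differences of bundles when the denominator is invertible.

\subsection{The quantum product}\label{product}

The Novikov ring consists of the formal series in monomials $Q^\beta$ with $\beta$ effective. Set
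$$
\sG(a,b)=\chi(X,ab)+\sum_{\beta\neq0}\langle a,b\rangle_\beta Q^\beta,\qquad
\sF(a,b,c)=\sum_{\beta}\langle a,b,c\rangle_\beta Q^\beta ,
$$
and extend both linearly over the Novikov ring. The pairing $\sG$ is perfect, and the quantum product is defined by $\sG(a\star b,c)=\sF(a,b,c)$. By \cite{Giv,Lee}, it is commutative and associative with unit $1$. Hence $\sF(a,b,1)=\sG(a,b)$ and
\begin{equation}\label{wdvv}
\sF(a\star b,c,d)=\sG(a\star c,\,b\star d).
\end{equation}
We use two further facts from \cite{Lee}. The invariants are constant in smooth projective families. If the moduli space is smooth with obstruction bundle $\mathrm{Obs}$, then $\OO^{\vir}=\Lb\mathrm{Obs}^*$.

\begin{Theorem}[\cite{ACT}, see also \cite{Kato}]\label{act}
Let $G$ be a simply connected complex semisimple group with parabolic subgroup $P$ and maximal torus $\bT$. Then $QK_{\bT}(G/P)$ is finite, and hence so is $QK(G/P)$.
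\end{Theorem}

Given a nef divisor $H$, we call $H\cdot\beta$ the $H$-degree of $Q^\beta$. A subscript $[k]$ denotes the part of a series of $H$-degree $k$.

\begin{Lemma}\label{leading}
Suppose that for every $c$, the series $\sF(a,b,c)$ has no terms of $H$-degree less than $k$. Then the same holds for $a\star b$, and
$$
\sG_{[0]}\big((a\star b)_{[k]},c\big)=\sF_{[k]}(a,b,c).
$$
\end{Lemma}
\begin{proof}
The inverse of $\sG$ has entries in the Novikov ring, where all $H$-degrees are nonnegative. This gives the first claim. The second is the part of $H$-degree $k$ of the equation defining $a\star b$.
\end{proof}

\subsection{Virtual localization}

Let a torus $\bT$ act on $X$ and let $M=\Mb_{0,k}(X,\beta)$. On a component $Z$ of $M^{\bT}$, the fixed part of the obstruction theory defines $\OO^{\vir}_Z$, and the moving part is the virtual normal bundle $N_Z^{\vir}$. The $K$-theoretic form \cite{Qu} of the localization formula of \cite{GP} reads
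\begin{equation}\label{loc}
\chi(M,\OO^{\vir}\otimes\alpha)=\sum_Z\chi\left(Z,\frac{\OO^{\vir}_Z\otimes\alpha|_Z}{\Lb (N^{\vir}_Z)^*}\right).
\end{equation}
It holds over the fraction field of $K_{\bT}(pt)$. If $QK_{\bT}(X)$ is finite, then it stays finite after extending scalars to this field.

\subsection{The shift operator}\label{shift}

Suppose that $H_2(X,\mathbb{Z})=\mathbb{Z}$ and that $\OO(1)$ is an ample generator of the Picard group. Put $\LL=\OO(-1)$ and $\hL=\LL\,q^{Q\partial_Q}$. Thus $\hL$ multiplies the coefficient of $Q^d$ in a series by $\LL q^d$. The fundamental solution $\Psi=1+\sum_{d>0}\Psi_dQ^d$ is the operator defined by
$$
\chi(X,\Psi_d(a)\,b)=\Big\langle a,\frac{b}{1-qL}\Big\rangle_d ,
$$
where $L$ is the cotangent line at the second marked point. The $J$-function is $J=\Psi(1)$.

\begin{Proposition}[\cite{GT}, \cite{IMT} Section 2]\label{imt}
For $d>0$, the operator $\Psi_d$ is a rational function of $q$ which is regular at $q=0$ and vanishes at $q=\infty$. There is an operator $A\in\mathrm{End}\,K(X)\otimes\QQ[q^{\pm1}][[Q]]$ such that
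$$
\hL\circ\Psi=\Psi\circ A\,q^{Q\partial_Q}.
$$
Moreover, $A|_{q=1}$ is quantum multiplication by the element $\LL_Q:=A(1)|_{q=1}$.
\end{Proposition}

\section{Toric Varieties and Schubert Varieties}\label{torus}

In this section we give a criterion for $QK_{\bT}(X)$ to be infinite, and then verify it in the two cases of Theorem \ref{introA}.

\subsection{Hypotheses}

Let $\bT$ act on $X$ with finitely many fixed points and finitely many one-dimensional orbits. The tangent weights at a fixed point are then pairwise linearly independent. The closure of a one-dimensional orbit is a smooth rational curve through two fixed points, and we call it an invariant curve. Any two fixed points are joined by a chain of invariant curves. This follows from Borel's fixed point theorem, applied to the Chow variety of connected curves through the two points.

Let $\pi:X\to X'$ be an equivariant morphism to a projective variety. For $p\in X^{\bT}$, let $Y_p$ be the fiber of $\pi$ through $p$ with its reduced structure. We assume the following.
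\begin{enumerate}
\item[(H1)] Each $Y_p$ is isomorphic to a projective space, possibly a point.
\item[(H2)] At least one $Y_p$ is a point, and at least one is not.
\item[(H3)] If $Y_p$ is not a point, then some cocharacter of $\bT$ fixes $Y_p$ pointwise and has only positive weights on its conormal bundle.
\end{enumerate}
We call a fixed point $p$ ordinary if $Y_p$ is a point, and exceptional otherwise. Let $H$ be the pullback of an ample divisor on $X'$.

\subsection{A curve of minimal degree}

By (H2), some invariant curve joins an ordinary point to an exceptional point. Such a curve is not contracted by $\pi$. Choose one, $C$, for which $\delta=H\cdot C>0$ is minimal. Let $o$ be its ordinary endpoint and $p$ its exceptional endpoint. Put $Y=Y_p$, let $N$ be the normal bundle of $Y$, and let $\ell$ be the class of a line in $Y$.

\begin{Lemma}\label{shape}
Let $f:\Sigma\to X$ be a $\bT$-fixed stable map of genus zero whose image contains $o$ and a fixed point of $Y$. Then $\deg f^*H\geq\delta$. If equality holds, then one component of $\Sigma$ maps isomorphically onto $C$, and every other component maps to $o$ or into $Y$.
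\end{Lemma}
\begin{proof}
Each non-contracted component of $\Sigma$ covers an invariant curve and is totally ramified over its endpoints. All nodes and contracted components map to fixed points. A chain of components leading from $o$ to $Y$ must contain a component $\Sigma_0$ whose image $C'$ joins an ordinary point to an exceptional point. Therefore $\deg f^*H\geq H\cdot C'\geq\delta$.

Suppose equality holds. Then $\Sigma_0\to C'$ is an isomorphism, and $\pi\circ f$ contracts all other components. So these components map into the fibers through the two endpoints of $C'$. One of these fibers is an ordinary point, and all fixed points of the other are exceptional. Hence the first fiber is $o$ and the second is $Y$.

It remains to see that $C'=C$. Choose a linearization of $\OO(H)$. This bundle is trivial on $Y$, so it has the same weight at all fixed points of $Y$. Up to sign, the difference between this weight and the weight at $o$ is $\delta$ times the weight of $T_oC$. It is also $\delta$ times the weight of $T_oC'$. Pairwise independence of the weights at $o$ forces $C'=C$.
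\end{proof}

Let $\phi_o$ be the localized class that restricts to $1$ at $o$ and to $0$ at the other fixed points. Let $\phi_Y$ restrict to $1$ at the fixed points of $Y$ and to $0$ at the others.

\begin{Lemma}\label{constant}
If $H\cdot\beta=\delta$, then $\chi\big(X,(\phi_o\star\phi_Y)_\beta\,\phi_o\big)=\langle\phi_o,\phi_o,\phi_Y\rangle_\beta$.
\end{Lemma}
\begin{proof}
By (\ref{loc}) and Lemma \ref{shape}, the series $\sF(\phi_o,\phi_Y,c)$ has no terms of $H$-degree less than $\delta$. No nonconstant stable map of $H$-degree zero passes through $o$, so $\sG_{[0]}(a,\phi_o)=\chi(X,a\phi_o)$ for all $a$. Now apply Lemma \ref{leading} with $c=\phi_o$.
\end{proof}

\subsection{A limit of the localization formula}

For $b\geq1$, put $\beta_b=[C]+b\ell$ and
$$
M_b=\ev_1^{-1}(p)\subset\Mb_{0,2}(Y,b).
$$

\begin{Lemma}\label{euler}
The stack $M_b$ is smooth and proper, and its equivariant Euler characteristic $\chi(M_b,\OO)$ is $1$.
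\end{Lemma}
\begin{proof}
This is standard, compare \cite{BM}. The stack $\Mb_{0,2}(Y,b)$ is smooth, proper, and irreducible, and maps with smooth domain are dense in it \cite{FP}. By homogeneity, $\ev_1$ is a Zariski locally trivial fibration, so $M_b$ has the same properties. It is dominated by the space of degree $b$ maps $\PP^1\to Y$ sending $0$ to $p$, which is open in a projective space. Thus the coarse space of $M_b$ is unirational. It has quotient singularities, which are rational. Hence $H^0(M_b,\OO)=\mathbb{C}$ and the higher cohomology vanishes.
\end{proof}

\begin{Proposition}\label{nonzero}
For every $b\geq1$, the invariant $\langle\phi_o,\phi_o,\phi_Y\rangle_{\beta_b}$ is nonzero.
\end{Proposition}
\begin{proof}
We embed $M_b$ in $\Mb_{0,3}(X,\beta_b)$ as follows. Given a map $\Sigma'\to Y$ in $M_b$, glue $C$ to its first marked point. At the point $o\in C$, glue a contracted line carrying the markings $1$ and $2$. The second marked point of $\Sigma'$ becomes marking $3$. By Lemma \ref{shape}, the fixed maps that contribute to the invariant are exactly the points of $M_b^{\bT}$. The three insertions restrict to $1$ on them.

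Let $\rho$ and $f$ be the universal curve and universal map over $M_b$, and let $L$ be the cotangent line at the first marked point. The virtual tangent space at a stable map is $\chi(\Sigma,f^*TX)$, plus the deformations of the pointed domain, minus its infinitesimal automorphisms. Normalizing the two nodes on $C$ gives
\begin{equation}\label{tvir}
T^{\vir}|_{M_b}=TM_b+V+N_b,
\end{equation}
where
$$
V=\chi(C,TX|_C)-1+T_oC-N|_p,\qquad N_b=T_pC\otimes L^{-1}+R\rho_*f^*N .
$$
Here $-1$ accounts for the automorphisms of $C$ fixing $o$ and $p$. The terms $T_oC$ and $T_pC\otimes L^{-1}$ smooth the two nodes.

The virtual representation $V$ has no trivial weight. Indeed, the only trivial weight of $\chi(C,TC)$ cancels against $-1$. Each weight in the cohomology of the normal bundle of $C$ is a normal weight at $o$ plus a multiple of the weight of $T_oC$. It is nontrivial by pairwise independence.

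Let $\sigma$ be a cocharacter for $Y$ as in (H3). Then $Y$ is a connected component of $X^\sigma$. Since $C\not\subset Y$, the cocharacter $\sigma$ acts nontrivially on $C$, so $T_pC$ is a summand of $N|_p$. As $\sigma$ acts trivially on $M_b$ and on $L$, all $\sigma$-weights of $N_b^*$ are positive.

The obstruction space at a point of $M_b^{\bT}$ is a quotient of $H^1(\Sigma,f^*TX)$. By the normalization sequence, its weights occur in $T_oX$, $T_pX$, $H^1(C,TX|_C)$, or $H^1(\Sigma',f^*N)$. All of these weights are nontrivial. So the contributing fixed components are smooth, and their virtual structure sheaves are their structure sheaves. From (\ref{loc}) and (\ref{tvir}) we obtain
$$
\Lb V^*\cdot\langle\phi_o,\phi_o,\phi_Y\rangle_{\beta_b}
=\sum_{Z\subset M_b^{\bT}}\chi\left(Z,\frac{1}{\Lb N^*_{Z/M_b}\cdot\Lb N_b^*}\right).
$$
Evaluate this at $t\sigma(u)$ for generic $t\in\bT$, and let $u\to0$. The factor $\Lb N^*_{Z/M_b}$ does not depend on $u$, and $\Lb N_b^*$ tends to $1$. By localization on $M_b$ and Lemma \ref{euler}, the right side tends to $\chi(M_b,\OO)=1$. In particular it is nonzero.
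\end{proof}

\begin{Theorem}\label{criterion}
Let $\bT$ act on $X$ with finitely many fixed points and one-dimensional orbits. If there is an equivariant morphism $\pi$ satisfying (H1)--(H3), then $QK_{\bT}(X)$ is not finite.
\end{Theorem}
\begin{proof}
The classes $\beta_b$ are distinct and have $H$-degree $\delta$. By Lemma \ref{constant} and Proposition \ref{nonzero}, each of them occurs in $\phi_o\star\phi_Y$.
\end{proof}

\subsection{Toric varieties}

Let $X$ be a smooth projective toric variety. Write $D_v$ for the divisor attached to a ray generator $v$ of the fan. A curve class $\beta$ is identified with the relation $\sum_v(D_v\cdot\beta)\,v=0$.

\begin{Proposition}[\cite{Reid,Cas}]\label{reid}
Each extremal ray of the Mori cone of $X$ is spanned by a relation
$$
v_1+\cdots+v_k=c_1w_1+\cdots+c_jw_j
$$
among distinct ray generators, with $k\geq2$, $j\geq0$, and all $c_i>0$. Its contraction is a toric morphism to a projective variety. The positive-dimensional fibers are isomorphic to $\PP^{k-1}$, and their union is $D_{w_1}\cap\cdots\cap D_{w_j}$.
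\end{Proposition}

\begin{Theorem}\label{toric}
The ring $QK_{\bT}(X)$ is finite if and only if $X$ is a product of projective spaces.
\end{Theorem}
\begin{proof}
Suppose first that some extremal ray has $j\geq1$, and let $\pi$ be its contraction. Proposition \ref{reid} gives (H1). It also gives (H2), because a proper nonempty face of the moment polytope contains some vertices and misses others. A positive-dimensional fiber $Y_p$ is irreducible and invariant, so it is the orbit closure attached to a cone of the fan. Up to sign, the sum of the generators of this cone is a cocharacter satisfying (H3). By Theorem \ref{criterion}, $QK_{\bT}(X)$ is not finite.

Suppose instead that $j=0$ for every extremal ray. Then every $D_v$ is nef, hence globally generated. The tangent bundle is a quotient of $\bigoplus_v\OO(D_v)$, so it is globally generated as well. Thus $X$ is a rational homogeneous space $G/P$ with $G=\mathrm{Aut}^0(X)$, and $\rk G\geq\dim\bT=\dim X$. For a simple group, a flag variety of positive dimension has dimension at least the rank, with equality only for projective space. So $X$ is a product of projective spaces.

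Conversely, such a product has finite equivariant quantum $K$-theory by Theorem \ref{act}.
\end{proof}

\begin{Remark}
Equivariance cannot be dropped from Theorem \ref{toric}. The surface $\mathbb{F}_2$ deforms to $\PP^1\times\PP^1$, so $QK(\mathbb{F}_2)$ is finite although $QK_{\bT}(\mathbb{F}_2)$ is not.
\end{Remark}

\subsection{Schubert varieties}

Let $G$ be a complex semisimple group with Borel subgroup $B$, maximal torus $\bT\subset B$, and Weyl group $W$. Let $X_w$ be the closure of $BwB/B$. It has finitely many fixed points and one-dimensional orbits, since $G/B$ does.

\begin{Theorem}\label{schubert}
Suppose that $X_w$ is smooth. Then $QK_{\bT}(X_w)$ is finite if and only if $w$ is the longest element of a standard parabolic subgroup of $W$.
\end{Theorem}
\begin{proof}
Let $S$ be the set of simple reflections $s\leq w$. If $ws<w$ for all $s\in S$, then $w$ is the longest element of the subgroup generated by $S$. In this case $X_w$ is the flag variety of a Levi subgroup, and Theorem \ref{act} applies.

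Otherwise choose $s\in S$ with $ws>w$, and let $\pi:X_w\to G/P_s$ be the projection for the corresponding minimal parabolic subgroup. The fiber of $G/B\to G/P_s$ through a fixed point $v\leq w$ is the invariant curve joining $v$ and $vs$. It lies in $X_w$ if $vs\leq w$, and otherwise it meets $X_w$ only in $v$. This gives (H1). Taking $v=1$ and $v=w$ gives (H2).

Let $\lambda$ be a cocharacter that vanishes on the simple root $\alpha_s$ and is positive on the other simple roots. Then $v\lambda$ fixes the curve joining $v$ and $vs$ pointwise. The conormal weights of this curve in $G/B$ are the roots $v\alpha$ with $\alpha>0$ and $\alpha\neq\alpha_s$, and $v\lambda$ is positive on them. The conormal bundle in $X_w$ is a quotient of the one in $G/B$, so (H3) holds. Theorem \ref{criterion} finishes the proof.
\end{proof}

\section{Blowups and Rational Surfaces}\label{blowups}

We now work without a torus. We first compute some invariants of a single exceptional curve, and then feed them into the associativity relation. Throughout, $\pt$ denotes the class of the structure sheaf of a point.

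\subsection{Covers of an exceptional curve}

For $d\geq1$, let $\rho$ and $f$ be the universal curve and universal map over $\Mb_{0,k}(\PP^1,d)$. Let $\mathscr{W}$ be the dual of the bundle $R^1\rho_*f^*\OO(-1)$. For $a_i\in K(\PP^1)$, define
$$
\langle a_1,\ldots,a_k\rangle^{\mathrm{loc}}_d=\chi\Big(\Mb_{0,k}(\PP^1,d),\ \Lb\mathscr{W}\otimes\prod_i\ev_i^*a_i\Big).
$$
The classes $\mathscr{W}$ and $R\rho_*f^*a$ are pulled back from $\Mb_{0,0}(\PP^1,d)$, because stabilization only contracts rational curves on which $f$ is constant. The map forgetting a marked point is the universal curve. Forgetting the points one at a time therefore gives
\begin{equation}\label{forget}
\langle a_1,\ldots,a_k\rangle^{\mathrm{loc}}_d=\chi\Big(\Mb_{0,0}(\PP^1,d),\ \Lb\mathscr{W}\otimes\prod_iR\rho_*f^*a_i\Big).
\end{equation}
In particular, an insertion of $1$ can be omitted. Put
$$
\mathsf{N}_2=\sum_{d\geq1}\langle\pt,\pt\rangle^{\mathrm{loc}}_dz^d,\qquad
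\mathsf{N}_3=\sum_{d\geq1}\langle\pt,\pt,\pt\rangle^{\mathrm{loc}}_dz^d .
$$

\begin{Lemma}\label{double}
We have $\mathsf{N}_2=z+O(z^2)$ and $\mathsf{N}_3=z-2z^2+O(z^3)$.
\end{Lemma}
\begin{proof}
For $d=1$, the space $\Mb_{0,0}(\PP^1,1)$ is a point and $\mathscr{W}=0$. So both coefficients of $z$ are $1$.

An unmarked stable map of degree $2$ is a double cover $y^2=s$, where $s$ is a nonzero section of $\OO(2)$. Thus $\Mb=\Mb_{0,0}(\PP^1,2)$ is the weighted projective stack $\PP(2,2,2)$, with coarse space $\PP^2$. Let $\mathscr{S}$ be its line bundle of weight one. Then $\mathscr{S}^2$ is the pullback of $\OO_{\PP^2}(1)$, and the covering involution acts on $\mathscr{S}$ by $-1$. The universal curve is a double cover of $\Mb\times\PP^1$, and its structure sheaf pushes forward to
$$
\OO\oplus\big(\mathscr{S}^{-1}\boxtimes\OO(-1)\big).
$$
Hence $R\rho_*f^*\pt=1+\mathscr{S}^{-1}$. Also $R^1\rho_*f^*\OO(-1)=\mathscr{S}^{-1}\otimes H^1(\PP^1,\OO(-2))$, so $\mathscr{W}=\mathscr{S}$. By (\ref{forget}), the coefficient of $z^2$ in $\mathsf{N}_3$ is the Euler characteristic of
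$$
(1-\mathscr{S})(1+\mathscr{S}^{-1})^3=-\mathscr{S}-2+2\mathscr{S}^{-2}+\mathscr{S}^{-3}.
$$
Odd powers of $\mathscr{S}$ have no cohomology, and $\chi(\PP^2,\OO(-1))=0$. So the coefficient is $-2$.
\end{proof}

\subsection{Invariants of the blowup}

Let $X$ be the blowup of $\PP^n$, $n\geq2$, along a nonempty smooth subvariety $Z$ of pure codimension two. We allow $Z$ to be disconnected. Let $H$ be the pullback of a hyperplane, and let $h$ be the class of a line disjoint from $Z$. Fix a connected component $Z_0$ of $Z$. Let $E\to Z_0$ be the exceptional divisor over it, and let $\ell\cong\PP^1$ be a fiber. Put
$$
z=Q^{[\ell]},\qquad x=1-\OO(-H),\qquad e=1-\OO(-E).
$$
For $a\in K(X)$, write $\deg a=c_1(a)\cdot\ell$. Then
$$
a|_\ell=\rk a+(\deg a)\,\pt,\qquad x|_\ell=0,\qquad e|_\ell=-\pt .
$$
We extend $\rk$ and $\deg$ linearly over the Novikov ring.

\begin{Lemma}\label{point}
For all $a,b\in K(X)$ we have $\sF_{[0]}(\pt,a,b)=\rk a\cdot\rk b$. Moreover, $\sF_{[1]}(\pt,\pt,x)=Q^h$.
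\end{Lemma}
\begin{proof}
A nonconstant stable map of $H$-degree zero lies in a fiber of the blowup, so it misses a general point. This gives the first claim.

Now represent the two point classes by two general points. The line joining them misses $Z$. A stable map of $H$-degree one through both points has connected image, so its image is this line and its class is $h$. Near such maps, the moduli space and its obstruction theory agree with those of $\Mb_{0,3}(\PP^n,1)$. The invariant is therefore the Euler characteristic of $x$ on the line, which is $1$.
\end{proof}

\begin{Lemma}\label{fiber}
For all $a,b\in K(X)$,
$$
\sF_{[0]}(\OO_\ell,a,b)=\chi(\ell,ab)-\sum_{d\geq1}\langle\pt,a|_\ell,b|_\ell\rangle^{\mathrm{loc}}_d\,z^d .
$$
\end{Lemma}
\begin{proof}
A nonconstant stable map of $H$-degree zero that meets $\ell$ has class $d[\ell]$ for some $d\geq1$. Every map of this class lies in a fiber of $E\to Z_0$, and satisfies $H^0(f^*\OO(E))=0$ and $H^1(f^*TE)=0$. It follows that $\Mb_{0,3}(X,d[\ell])$ is a smooth fibration over $Z_0$ with fiber $\Mb_{0,3}(\PP^1,d)$. Its obstruction bundle is $R^1\rho_*f^*\OO(E)$, so $\OO^{\vir}$ restricts to $\Lb\mathscr{W}$ on a fiber.

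By the self-intersection formula, the restriction of $\OO_\ell\in K(X)$ to $E$ is $e|_E$ times the pullback of a point class from $Z_0$. The second factor cuts the moduli space down to one fiber. The first becomes the insertion $e|_\ell=-\pt$.
\end{proof}

We record three special cases of Lemma \ref{fiber}:
\begin{align}
\sF_{[0]}(\OO_\ell,x,a)&=0, \label{case1}\\
\sF_{[0]}(\OO_\ell,e,a)&=-(1-\mathsf{N}_2)\rk a+\mathsf{N}_3\deg a, \label{case2}\\
\sG_{[0]}(\OO_\ell,a)&=(1-\mathsf{N}_2)\deg a\qquad\text{if }\rk a=0. \label{case3}
\end{align}

\subsection{A relation between structure constants}

\begin{Proposition}\label{unit}
Let $\xi=(\pt\star x)_{[1]}$ and $\eta=(e\star e)_{[0]}$. Then
$$
\deg\xi\cdot\deg\eta=-Q^h\qquad\text{and}\qquad\deg\eta=-z+z^2+O(z^3).
$$
\end{Proposition}
\begin{proof}
Taking $b=1$ in Lemma \ref{point} shows that $\sG_{[0]}(a,\pt)=\rk a$.

We start with $\eta$. Lemmas \ref{leading} and \ref{point} give $\rk\eta=\sF_{[0]}(e,e,\pt)=0$. We also have $\sG_{[0]}(\eta,\OO_\ell)=\sF_{[0]}(e,e,\OO_\ell)$. By (\ref{case2}) and (\ref{case3}), this says that
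\begin{equation}\label{eta}
(1-\mathsf{N}_2)\deg\eta=-\mathsf{N}_3 .
\end{equation}
The expansion of $\deg\eta$ now follows from Lemma \ref{double}.

Next, Lemmas \ref{leading} and \ref{point} and equation (\ref{case1}) show that the three products
$$
\pt\star x,\qquad\pt\star e,\qquad x\star\OO_\ell
$$
have no terms of $H$-degree zero. The same two lemmas give $\rk\xi=\sF_{[1]}(\pt,x,\pt)=Q^h$. By (\ref{wdvv}),
$$
\sF(\pt\star x,\,e,\,\OO_\ell)=\sG(\pt\star e,\ x\star\OO_\ell).
$$
Every term on the right has $H$-degree at least two. So the part of $H$-degree one on the left vanishes, that is, $\sF_{[0]}(\xi,e,\OO_\ell)=0$. By (\ref{case2}),
$$
\mathsf{N}_3\deg\xi=(1-\mathsf{N}_2)\,Q^h .
$$
Substituting (\ref{eta}) and dividing by the invertible series $1-\mathsf{N}_2$ gives the first identity.
\end{proof}

\begin{Theorem}\label{blowup}
The ring $QK(X)$ is not finite.
\end{Theorem}
\begin{proof}
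If it were, then $\deg\xi$ and $\deg\eta$ would lie in the Laurent polynomial ring $\QQ[H_2(X,\mathbb{Z})]$. By Proposition \ref{unit}, they would be units of this ring, and hence scalar multiples of monomials. But $\deg\eta$ has at least two terms.
\end{proof}

\begin{Theorem}\label{surfaces}
A smooth projective rational surface has finite quantum $K$-theory if and only if it is $\PP^2$ or $\mathbb{F}_{2k}$ for some $k\geq0$. In particular, the only such del Pezzo surfaces are $\PP^2$ and $\PP^1\times\PP^1$.
\end{Theorem}
\begin{proof}
Finiteness is preserved by deformation, since the invariants are. The surfaces $\mathbb{F}_{2k}$ are deformation equivalent to $\PP^1\times\PP^1$, so they and $\PP^2$ are covered by Theorem \ref{act}. By the classification of rational surfaces, every other one is deformation equivalent to the blowup of $\PP^2$ at a nonempty set of distinct points. Theorem \ref{blowup} applies to these.
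\end{proof}

\section{Complete Intersections}\label{cis}

In this last section we produce finite rings. Let $X\subset\PP^n$, $n\geq4$, be a smooth complete intersection of degrees $l_1,\ldots,l_r\geq2$, with $r\geq1$ and
$$
l_1^2+\cdots+l_r^2\leq n+1 .
$$
Its dimension $m=n-r$ is at least $3$, so the notation of Section \ref{shift} applies.

\subsection{The $J$-function}

The image of $K(\PP^n)$ in $K(X)$ is
$$
K_{\amb}(X)=\QQ[\LL]/(1-\LL)^{m+1}.
$$
By the Lefschetz theorem, it is all of $K(X)$ when $m$ is odd. In general it is the subspace fixed by the monodromy of the family of smooth complete intersections of these degrees. Deformation invariance then shows that $QK_{\amb}(X)=K_{\amb}(X)[[Q]]$ is a subring of $QK(X)$, and that $J$ has ambient coefficients. In particular, $J$ is determined by its pushforward to $\PP^n$.

\begin{Theorem}[\cite{GT}]
We have $J=\sum_{d\geq0}J_dQ^d$, where
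$$
J_d=\frac{\prod_{i=1}^r\prod_{k=1}^{l_id}(1-\LL^{l_i}q^k)}{\prod_{k=1}^d(1-\LL q^k)^{n+1}} .
$$
\end{Theorem}

We rewrite the recursion for $J_d$ so that $q$ does not appear explicitly. Define a polynomial in two variables by
$$
\Phi(x,y)=\prod_{i=1}^r\frac{\prod_{k=1}^{l_i}(1-x^ky^{l_i-k})}{1-x}=\sum_{a,b}\Phi_{ab}\,x^ay^b .
$$
Its degrees in $x$ and $y$ are
$$
\mathsf{a}=\sum_i\left(\binom{l_i+1}{2}-1\right),\qquad\mathsf{b}=\sum_i\binom{l_i}{2}.
$$
They satisfy
\begin{equation}\label{window}
\mathsf{a}+\mathsf{b}=\sum_il_i^2-r\leq m+1,
\end{equation}
with equality exactly when $\sum l_i^2=n+1$. Putting $x_d=\LL q^d$, we have
\begin{equation}\label{rec}
J_d=\frac{\Phi(x_d,x_{d-1})}{(1-x_d)^{m+1}}\,J_{d-1},\qquad d\geq1 .
\end{equation}
We call a rational function of $q$ bounded if it is regular at both $q=0$ and $q=\infty$.

\begin{Lemma}\label{bounded}
For $d\geq0$ and $0\leq j\leq\mathsf{b}$, the function $x_d^jJ_d$ is bounded.
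\end{Lemma}
\begin{proof}
This is clear for $d=0$. For $d\geq1$, equation (\ref{rec}) gives
$$
x_d^jJ_d=\sum_{a,b}\Phi_{ab}\,\frac{x_d^{a+j}}{(1-x_d)^{m+1}}\,x_{d-1}^bJ_{d-1}.
$$
The fraction is bounded because $0\leq a+j\leq m+1$, by (\ref{window}). The factor $x_{d-1}^bJ_{d-1}$ is bounded by induction.
\end{proof}

\subsection{Classical and quantum powers}

For $g\in\QQ[Q][x]$ and $a\in QK(X)$, we write $g^\star(a)$ for the value of $g$ at $a$ computed with the quantum product. The following rigidity statement is a variant of arguments in \cite{IMT,ACT}.

\begin{Lemma}\label{rigid}
Let $D$ be a noncommutative polynomial in $\hL$ and $Q$ with rational coefficients. Let $g\in\QQ[Q][x]$ be obtained from $D$ by replacing $\hL$ with a commuting variable $x$. If every coefficient of $DJ$ is bounded, then
$$
g^\star(\LL_Q)=(DJ)|_{q=\infty}.
$$
\end{Lemma}
\begin{proof}
By Proposition \ref{imt}, we have $DJ=\Psi(u)$, where $u$ is obtained by substituting $Aq^{Q\partial_Q}$ for $\hL$ in $D$ and applying the result to $1$. The coefficients of $u$ are Laurent polynomials in $q$, and $u|_{q=1}=g^\star(\LL_Q)$. On the other hand, $u=\Psi^{-1}(DJ)$ has bounded coefficients. So $u$ does not depend on $q$. Since $\Psi|_{q=\infty}=1$, it equals $(DJ)|_{q=\infty}$.
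\end{proof}

Let $h_k(x)$ be the quotient of $x^k$ on division by $(1-x)^{m+1}$. It is zero for $k\leq m$, and has degree $k-m-1$ otherwise. Define
$$
g_k(x)=x^k-Q\sum_{a,b}\Phi_{ab}\,x^b\,h_{k+a}(x),\qquad R(x)=(1-x)^{m+1}-Q\,\Phi(x,x).
$$

\begin{Proposition}\label{powers}
In $QK(X)$ we have $R^\star(\LL)=0$, and $\LL^k=g_k^\star(\LL)$ for every $k\geq0$.
\end{Proposition}
\begin{proof}
Consider the operator
$$
D_k=\hL^k-\sum_{a,b}\Phi_{ab}\,h_{k+a}(\hL)\;Q\;\hL^b .
$$
The constant term of $D_kJ$ is $\LL^k$. By (\ref{rec}), its coefficient of $Q^d$ for $d\geq1$ is
$$
\sum_{a,b}\Phi_{ab}\left(\frac{x_d^{k+a}}{(1-x_d)^{m+1}}-h_{k+a}(x_d)\right)x_{d-1}^bJ_{d-1}.
$$
The expression in parentheses is regular at $q=0$ and vanishes at $q=\infty$. The remaining factor is bounded by Lemma \ref{bounded}. Lemma \ref{rigid} therefore gives $\LL^k=g_k^\star(\LL_Q)$.

We claim that $\mathsf{a}\leq m-1$. If $\mathsf{b}\geq2$, this follows from (\ref{window}). If $\mathsf{b}=1$, then $X$ is a quadric, so $\mathsf{a}=2$ and $m\geq3$. The claim implies that $g_1(x)=x$, and hence that $\LL_Q=\LL$.

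Finally, the operator $(1-\hL)^{m+1}-\sum_{a,b}\Phi_{ab}\,\hL^a\,Q\,\hL^b$ annihilates $J$, by (\ref{rec}) and the relation $(1-\LL)^{m+1}=0$. Lemma \ref{rigid} gives $R^\star(\LL)=0$.
\end{proof}

The relation $R^\star(\LL)=0$ is the counterpart on $X$ of the relation proved in \cite[Theorem 7.4]{HK} for the twisted theory of $\PP^n$. The polynomials $g_k$ are the additional information needed for finiteness.

\begin{Example}
For the quadric threefold, $\Phi=(1-xy)(1+x)$ and $g_2=x^2+Qx$. Thus $\LL\star\LL=\LL^2-Q\LL$.
\end{Example}

\subsection{Finiteness}

\begin{Theorem}\label{ci}
The ring $QK_{\amb}(X)$ is finite if $\sum l_i^2\leq n$, and is not finite if $\sum l_i^2=n+1$.
\end{Theorem}
\begin{proof}
Suppose that $\sum l_i^2\leq n$, so that $\mathsf{a}+\mathsf{b}\leq m$. Then $R$ has degree $m+1$ in $x$ and leading coefficient $\pm1$. Each nonzero term $x^bh_{k+a}(x)$ has degree $k+a+b-m-1\leq k-1$, so $g_k$ is monic of degree $k$. It follows that $g_0,\ldots,g_m$ form a basis of $\QQ[Q][x]/(R)$ over $\QQ[Q]$. Write
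$$
g_ig_j\equiv\sum_{k=0}^mc_{ij}^k(Q)\,g_k\pmod R,\qquad c_{ij}^k\in\QQ[Q].
$$
Proposition \ref{powers} gives $\LL^i\star\LL^j=\sum_kc_{ij}^k(Q)\,\LL^k$. So the ring is finite.

Now suppose that $\sum l_i^2=n+1$. The polynomial
$$
\Phi(x,x)=\prod_{i=1}^r\frac{(1-x^{l_i})^{l_i}}{1-x}
$$
has degree $\sum(l_i^2-1)=m+1$. Its leading coefficient is $\prod(-1)^{l_i-1}=(-1)^{m+1}$. So $R$ has leading coefficient $(-1)^{m+1}(1-Q)$. The quantum powers $1,\LL,\ldots,\LL^{\star m}$ form a basis of $QK_{\amb}(X)$, since they do so modulo $Q$. Hence the characteristic polynomial of quantum multiplication by $\LL$ is
$$
(-1)^{m+1}\frac{R(x)}{1-Q}.
$$
If the ring were finite, this would be a polynomial in $Q$, and so $\Phi(x,x)=(1-x)^{m+1}$. That is false, because $\Phi(x,x)$ vanishes at a primitive $l_1$-th root of unity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} M. Aganagic and A. Okounkov, \emph{Quasimap counts and Bethe eigenfunctions}, Mosc. Math. J. 17 (2017).

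\bibitem{ACT} D. Anderson, L. Chen, and H.-H. Tseng, \emph{On the finiteness of quantum K-theory of a homogeneous space}, with an appendix by H. Iritani, Int. Math. Res. Not. (2022), arXiv:1804.04579.

\bibitem{BCMP1} A. Buch, P.-E. Chaput, L. Mihalcea, and N. Perrin, \emph{Finiteness of cominuscule quantum K-theory}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{BCMP2} A. Buch, P.-E. Chaput, L. Mihalcea, and N. Perrin, \emph{Rational connectedness implies finiteness of quantum K-theory}, Asian J. Math. 20 (2016).

\bibitem{BM} A. Buch and L. Mihalcea, \emph{Quantum K-theory of Grassmannians}, Duke Math. J. 156 (2011).

\bibitem{Cas} C. Casagrande, \emph{Contractible classes in toric varieties}, Math. Z. 243 (2003).

\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, in Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62 (1997).

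\bibitem{Giv} A. Givental, \emph{On the WDVV equation in quantum K-theory}, Michigan Math. J. 48 (2000).

\bibitem{GivV} A. Givental, \emph{Permutation-equivariant quantum K-theory V. Toric q-hypergeometric functions}, preprint (2015).

\bibitem{GT} A. Givental and V. Tonita, \emph{The Hirzebruch--Riemann--Roch theorem in true genus-0 quantum K-theory}, in Symplectic, Poisson, and Noncommutative Geometry, MSRI Publ. 62 (2014), 43--91.

\bibitem{GW} E. Gonz\'alez and C. Woodward, \emph{Quantum Kirwan for quantum K-theory}, preprint (2019).

\bibitem{GoP} L. G\"ottsche and R. Pandharipande, \emph{The quantum cohomology of blow-ups of $\PP^2$ and enumerative geometry}, J. Differential Geom. 48 (1998).

\bibitem{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem{HK} I. Huq-Kuruvilla, \emph{Relations in twisted quantum K-rings}, arXiv:2406.00916.

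\bibitem{IMT} H. Iritani, T. Milanov, and V. Tonita, \emph{Reconstruction and convergence in quantum K-theory via difference equations}, Int. Math. Res. Not. (2015), arXiv:1309.3750.

\bibitem{Kato} S. Kato, \emph{Loop structure on equivariant K-theory of semi-infinite flag manifolds}, Ann. of Math. 202 (2025), 1001--1075.

\bibitem{KLS} H.-Z. Ke, C. Li, and J. Song, \emph{Towards small quantum Chern character}, arXiv:2507.12333.

\bibitem{Lee} Y.-P. Lee, \emph{Quantum K-theory, I: Foundations}, Duke Math. J. 121 (2004).

\bibitem{Ok} A. Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, IAS/Park City Math. Ser. 24 (2017).

\bibitem{Qu} F. Qu, \emph{Virtual pullbacks in K-theory}, Ann. Inst. Fourier 68 (2018).

\bibitem{Reid} M. Reid, \emph{Decomposition of toric morphisms}, in Arithmetic and Geometry II, Progr. Math. 36 (1983).

\end{thebibliography}

\end{document}
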